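\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Clop}{\mathrm{Clop}}

\title[Generic automorphisms of good measures]{Classifying good measures on the Cantor set\\ with generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E15; 22A05; 28D05; 37B05}
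\keywords{good measure, Rokhlin property, ample generics, automatic continuity, small index property, dimension group}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on the Cantor set $X$ which is good in the sense of Akin, and let $\HH_\mu(X)$ be the group of $\mu$-preserving homeomorphisms. We solve the problem of deciding when $\HH_\mu(X)$ has a comeager conjugacy class. Having a dense conjugacy class, having a comeager one, and having ample generics are all equivalent to one arithmetic condition: if $X$ splits into a prime number $p$ of clopen sets of equal measure, then so does every clopen set. Whether or not this condition holds, $\HH_\mu(X)$ has the automatic continuity property and the small index property. All results are proved for measures with values in simple dimension groups, so they apply to the closure of the full group of any minimal homeomorphism of $X$.
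\end{abstract}

\maketitle

\section{Introduction and Main Results}

The study of generic automorphisms of good measures on the Cantor set goes back to Akin \cite{Akin}. In this paper we shall determine which good measures have generic automorphisms. We shall also show that two standard consequences of ample generics hold for all good measures.

Let $X$ be a Cantor set and $\Clop(X)$ its algebra of clopen sets. A finite atomless Borel measure $\mu$ of full support on $X$ is {\em good} \cite{Akin} if, whenever $U,V\in\Clop(X)$ and $\mu(U)<\mu(V)$, some clopen subset of $V$ has measure exactly $\mu(U)$. In this case $\mu(\Clop(X))=D\cap[0,\mu(X)]$ for a countable dense subgroup $D$ of $\IR$, and every such subgroup containing $1$ comes from a good probability measure \cite{Akin}.

We shall work with a wider class of measures. By a {\em value group} we mean a countable torsion-free abelian group $D$ together with a homomorphism $a\mapsto\hat a$ of $D$ onto a uniformly dense subgroup of $\Aff(S)$, the space of continuous affine functions on a metrizable Choquet simplex $S$. Inequalities between functions on $S$ are understood to hold at every point, and for $a,b\in D$ we write $a<b$ if $\hat a<\hat b$. The ordered groups obtained in this way are precisely the countable non-cyclic simple dimension groups, see \cite{EHS} and \cite[Ch.~14]{Go}.

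A {\em good $D$-valued measure} on $X$ is a finitely additive map $m:\Clop(X)\to D$ such that $m(U)>0$ for $U\ne\emptyset$ and the following {\em Subset Condition} holds: if $a\in D$ and $0<a<m(U)$, then $m(V)=a$ for some clopen $V\subset U$. The homeomorphisms of $X$ preserving $m$ form a group $\HH_m(X)$, which is Polish in the topology of uniform convergence.

Akin's measures correspond to the case $D\subset\IR$, where $S$ is a point. Further examples come from a minimal homeomorphism $\varphi$ of $X$. The map $U\mapsto[1_U]$ is a good measure with values in $K^0(X,\varphi)=C(X,\IZ)/\{f-f\circ\varphi\}$, and every value group, with any positive element as the total mass, is realized in this way \cite{HPS}. Here $\HH_m(X)$ is the closure of the topological full group of $\varphi$. If $K^0(X,\varphi)$ is replaced by its image in $\Aff(S)$, then $\HH_m(X)$ becomes the group of homeomorphisms preserving all $\varphi$-invariant probability measures, which is the closure of the full group of $\varphi$, see \cite{GW}, \cite{GPS}.

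A Polish group $G$ has the {\em Rokhlin property} if it has a dense conjugacy class, and the {\em strong Rokhlin property} if it has a comeager one. It has {\em ample generics} if for each $k\ge1$ its action on $G^k$ by simultaneous conjugation has a comeager orbit.

Akin \cite{Akin} established the strong Rokhlin property of $\HH_\mu(X)$ when $D\subset \IR$ is a vector space over $\IQ$. Kechris and Rosendal \cite{KR} obtained ample generics for the Haar measure on $\{0,1\}^\w$. Ibarluc\'\i a and Melleray \cite{IM} gave a combinatorial reformulation of the Rokhlin property, showed that this property can fail, and raised the problem of describing the good measures for which $\HH_\mu(X)$ has a comeager conjugacy class. Doucha, Kwietniak, Malicki and Niemiec \cite{DKMN} solved this problem for $D\subset\IQ$, and found that there the two Rokhlin properties coincide. Niemiec \cite{Ni} gave conditions for both properties in a general setting of semigroup-valued measures. Our first theorem solves the problem for all good measures by an explicit criterion.

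\begin{theorem}\label{main}
For a good $D$-valued measure $m$ on a Cantor set $X$ the following conditions are equivalent:
\begin{enumerate}
\item $\HH_m(X)$ has a dense conjugacy class;
\item $\HH_m(X)$ has a comeager conjugacy class;
\item $\HH_m(X)$ has ample generics;
\item $pD=D$ for every prime $p$ such that $m(X)\in pD$.
\end{enumerate}
\end{theorem}

The values of $m$ generate $D$ (see Lemma~\ref{arith}). So (4) says that if $X$ splits into $p$ clopen sets of equal measure, then every clopen set does.

We can also describe what happens when (4) fails. Let $\Pi$ be the set of primes $p$ with $pD\ne D$. Call a set $T\subset D$ {\em primitive} if $T\not\subset pD$ for each $p\in\Pi$. Thus (4) means that $\{m(X)\}$ is primitive. Let $\Sigma$ be the set of integers $n\ge1$ such that $m(X)\in nD$ and all prime divisors of $n$ lie in $\Pi$.

\begin{theorem}\label{local}
Let $m$ be a good $D$-valued measure on a Cantor set $X$.
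\begin{enumerate}
\item If no finite subset of $D$ is primitive, then all conjugacy classes of $\HH_m(X)$ are nowhere dense.
\item If some finite subset of $D$ is primitive, then for each $k\ge1$ the non-meager orbits in $\HH_m(X)^k$ have comeager union, and $\HH_m(X)$ has exactly $|\Sigma|$ non-meager conjugacy classes.
\end{enumerate}
\end{theorem}

By \cite{KR}, a Polish group with ample generics has the {\em automatic continuity property} (all its homomorphisms to separable topological groups are continuous) and the {\em small index property} (all its subgroups of index $<\mathfrak c$ are open). For our groups these conclusions need no arithmetic assumption.

\begin{theorem}\label{ac}
For every good $D$-valued measure $m$ on a Cantor set $X$ the group $\HH_m(X)$ has the automatic continuity property and the small index property.
\end{theorem}

Our method comes from the work of Banakh, Ra\l owski and \.Zeberski \cite{BRZ} on invariant $\sigma$-ideals. They leave a little measure unused at each step of a construction and spend it on meeting the constraints exactly. In this way they show that measure-preserving homeomorphisms between closed nowhere dense sets extend to automorphisms of a good measure, and that a Cantor measure space embeds into any strictly positive one of larger mass. For Theorems~\ref{main} and \ref{local} we need only the clopen case of the extension result, together with an equivariant coupling lemma (Lemma~\ref{coupling}). For Theorem~\ref{ac} both results are essential. We embed into $X$ a nowhere dense Cantor set of almost full measure whose automorphism group has ample generics by Theorem~\ref{main}, and extend its automorphisms to $X$. It then remains to treat homeomorphisms that move only a set of small measure. This division into two steps follows the proof of automatic continuity for the automorphism group of the measure algebra \cite{BBM}, \cite{KT}.

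The theorems are proved in Sections~\ref{s5} and \ref{s6}. The lemmas they rest on occupy Sections~\ref{s2}--\ref{s4}. All the cases above occur among real-valued probability measures.

\begin{example}
Let $\mu$ be a good probability measure with value group $D\subset\IR$, and let $\alpha$ be irrational.
\begin{enumerate}
\item If $D=\IZ+\alpha\IZ$ or $D$ is a subring of $\IR$, then $\HH_\mu(X)$ has ample generics.
\item If $D=2^{-j}\IZ+\alpha\IZ$ with $j\ge1$, then $\HH_\mu(X)$ has no dense conjugacy class and has exactly $j+1$ non-meager ones.
\item If $D$ consists of the rationals with square-free denominator, then all conjugacy classes of $\HH_\mu(X)$ are nowhere dense.
\end{enumerate}
\end{example}

\begin{proof}
The group $\IZ+\alpha\IZ$ contains no number $1/p$, and a ring containing $1/p$ is $p$-divisible. In (2) the set $\Pi$ contains all primes, $\{\alpha\}$ is primitive, and $\Sigma=\{1,2,\dots,2^j\}$. In (3) the set $\Pi$ again contains all primes, because $1/p\in D\setminus pD$, while each finite subset of $D$ lies in $pD$ for all large $p$. Now apply Theorems~\ref{main} and \ref{local}.
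\end{proof}

The Subset Condition is used throughout our proofs, which leaves the following question.

\begin{problem}
Let $\mu$ be an atomless Borel probability measure on a Cantor set $X$ such that $\HH_\mu(X)$ acts transitively on $X$. Does $\HH_\mu(X)$ have the automatic continuity property?
\end{problem}

\section{Extension and embedding properties of good measures}\label{s2}

From now on $m$ is a good $D$-valued measure on a Cantor set $X$ with a fixed compatible metric, and $G=\HH_m(X)$. We begin with notation.

A {\em partition} is a finite partition into non-empty clopen sets, called its {\em cells}. By the Subset Condition, if $m(U)=a_1+\dots+a_r$ with all $a_i>0$, then $U$ has a partition into cells of measures $a_1,\dots,a_r$.

We write $\hat m(U)$ for the image of $m(U)$ in $\Aff(S)$. For $s\in S$ the function $U\mapsto\hat m(U)(s)$ extends to a $G$-invariant Borel measure $\mu_s$ on $X$. For a Borel set $B$ put $\|B\|=\sup_{s\in S}\mu_s(B)$.

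A closed set $A\subset X$ will be called {\em tight} if the affine function $s\mapsto\mu_s(A)$ is continuous. By Dini's theorem, this holds if and only if $\|N_l\setminus A\|\to0$ for some (equivalently, every) decreasing sequence of clopen sets $N_l$ with intersection $A$. It follows that the class of tight sets contains $\Clop(X)$, is $G$-invariant, and is closed under finite unions and intersections. It also follows that $A\setminus\bigcup_jO_j$ is tight if $A$ is tight, the sets $O_j$ are clopen, and $\sum_j\|O_j\|<\infty$. For real-valued measures all closed sets are tight.

\begin{lemma}\label{arith}
Let $w\in D$ be positive.
\begin{enumerate}
\item If $w=\sum_{i\in I}a_i=\sum_{j\in J}b_j$ are finite sums of positive elements, then there are positive $c_{ij}\in D$ with $\sum_jc_{ij}=a_i$ and $\sum_ic_{ij}=b_j$.
\item For each finite $T\subset D$, the element $w$ is a finite sum of positive elements which generate a subgroup containing $T$.
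\item Each point of $X$ has clopen neighborhoods $U$ with $\|U\|$ arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $e>0$ so small that all $a_i-|J|e$ and $b_j-|I|e$ are positive. These two families have the same sum. The Riesz refinement property of dimension groups gives a non-negative matrix with these row and column sums. Add $e$ to each entry.

(2) Fix $\e>0$ with $3\e(2|T|+1)<\hat w$. For $t\in T$ choose an integer $n\ge1$ with $|\hat t|<n\e/2$, and then $x_t\in D$ with $|n\hat x_t-\hat t|<\e/2$. Put $y_t=t-nx_t$, so that $|\hat x_t|<\e$ and $|\hat y_t|<\e$. Choose $e\in D$ with $\e<\hat e<2\e$. The elements $e$, $x_t+e$, $y_t+e$ ($t\in T$) are positive, generate a subgroup containing $T$, and have sum less than $w$. Take the remainder as the last summand.

(3) Given $n\ge2$, choose $a\in D$ with $\hat a$ very close to $\hat m(X)/n$. Then $X$ has a partition into $n-1$ cells of measure $a$ and one cell of measure $m(X)-(n-1)a$, and $\|U\|<2\|X\|/n$ for each cell $U$.
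\end{proof}

The next three lemmas adapt Lemmas 2.2, 2.4 and 2.5 of \cite{BRZ} to $D$-valued measures.

\begin{lemma}\label{slack}
Let $A$ be a closed subset of a clopen set $U$. Let $a\in D$ satisfy $a<m(U)$ and $\mu_s(A)<\hat a(s)$ for all $s\in S$. Then there is a clopen set $V$ with $A\subset V\subset U$ and $m(V)=a$.
\end{lemma}

\begin{proof}
For each $s$ there is a clopen set $O_s$ with $A\subset O_s\subset U$ such that $\hat m(O_s)<\hat a$ at $s$, and hence near $s$. As $S$ is compact, the intersection $O$ of finitely many sets $O_s$ satisfies $m(O)<a$. Add to $O$ a clopen subset of $U\setminus O$ of measure $a-m(O)$.
\end{proof}

\begin{lemma}\label{ext}
Let $U,V$ be non-empty clopen sets with $m(U)=m(V)$, and let $A\subset U$ and $B\subset V$ be tight and nowhere dense. Let $f:A\to B$ be a homeomorphism such that $\mu_s(f(C))=\mu_s(C)$ for all $s\in S$ and all relatively clopen $C\subset A$. Then $f$ extends to an $m$-preserving homeomorphism $U\to V$.
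\end{lemma}

\begin{proof}
Call a pair of non-empty clopen sets $P\subset U$, $Q\subset V$ {\em matched} if $m(P)=m(Q)$ and $f(A\cap P)=B\cap Q$. We claim that for any $\e>0$ a matched pair $(P,Q)$ can be partitioned into matched pairs $(P_i,Q_i)$ with $\diam(P_i)<\e$.

Take a partition of $P$ into cells of diameter $<\e$, and let $P'_1,\dots,P'_r$ be the cells meeting $A$. Choose disjoint clopen sets $Q_i'\subset Q$ with $B\cap Q'_i=f(A\cap P'_i)$. The function
$$s\mapsto\mu_s(A\cap P_i')=\mu_s(B\cap Q_i')$$
belongs to $\Aff(S)$. It is smaller than both $\hat m(P'_i)$ and $\hat m(Q'_i)$, since $A$ and $B$ are nowhere dense. By density there is $a_i\in D$ such that $\hat a_i$ exceeds this function, $a_i<m(P_i')$ and $a_i<m(Q_i')$. Lemma~\ref{slack} gives clopen sets $P_i,Q_i$ of measure $a_i$ with $A\cap P'_i\subset P_i\subset P_i'$ and $B\cap Q_i'\subset Q_i\subset Q'_i$. The remainders $P\setminus\bigcup_iP_i$ and $Q\setminus\bigcup_iQ_i$ have equal measure and miss $A$ and $B$, respectively. Cut the first into cells of diameter $<\e$, and the second into cells of the same measures. This proves the claim.

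Starting from $(U,V)$, apply the claim alternately to $f$ and to $f^{-1}$, with $\e\to0$. We get refining sequences of partitions of $U$ and $V$, with meshes tending to zero, and compatible matchings between them. These determine a homeomorphism $U\to V$ which sends each cell onto its partner. It extends $f$, and it preserves $m$ because each clopen subset of $U$ is a union of cells of one of the partitions.
\end{proof}

For a clopen set $U$ let $G(U)$ be the group of all $g\in G$ which are the identity off $U$. With $A=B=\emptyset$, Lemma~\ref{ext} says that clopen sets of equal measure are isomorphic; for real-valued measures this is due to Akin \cite{Akin}. Applying this to complements, we see that each $m$-preserving homeomorphism between clopen subsets of $U$ extends to an element of $G(U)$. We shall use these two facts without further comment.

Let $E\subset\Aff(S)$ be the $\IQ$-linear span of $\{\hat a:a\in D\}$. It is a divisible value group over the same simplex $S$.

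\begin{lemma}\label{emb}
Let $U\subset X$ be a non-empty clopen set and let $\theta\in(0,1)$ be rational. There is a nowhere dense Cantor set $K\subset U$ such that the formula $m_K(C)(s)=\mu_s(C)$ defines a good $E$-valued measure on $K$ of total mass $\theta\hat m(U)$. In particular, $K$ is tight.
\end{lemma}

\begin{proof}
By \cite{HPS} there is a good $E$-valued measure $m'$ on a metric Cantor set $Y$ with $m'(Y)=\theta\hat m(U)$. Call a pair of non-empty clopen sets $C\subset Y$, $P\subset U$ {\em roomy} if $m'(C)<\hat m(P)$. We claim that for each roomy pair $(C,P)$ and $\e>0$ there are roomy pairs $(C_i,P_i)$ of sets of diameter $<\e$ such that the sets $C_i$ partition $C$, the sets $P_i$ are disjoint, $\bigcup_iP_i\subsetneq P$, and $\sum_i\hat m(P_i)<m'(C)+\e$.

Partition $P$ into cells $P'_j$ of diameter $<\e$. Lemma~\ref{arith}(1), applied in $E$ to the equality $m'(C)+(\hat m(P)-m'(C))=\sum_j\hat m(P_j')$, yields a partition of $C$ into cells $C'_j$ with $m'(C'_j)<\hat m(P'_j)$. Refine it to a partition into cells $C_i$ of diameter $<\e$. Choose $a_i\in D$ with $\hat a_i$ above $m'(C_i)$ and so close to it that
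$$\sum_i\hat a_i<m'(C)+\e\quad\mbox{and}\quad\sum_{C_i\subset C_j'}a_i<m(P_j')\ \mbox{ for all $j$}.$$
For the cells $C_i\subset C'_j$ take disjoint clopen sets $P_i\subset P_j'$ of measures $a_i$. This proves the claim.

Starting from $(Y,U)$, apply the claim repeatedly to all current pairs, so that the numbers $\e$ used at stage $n$ have sum less than $2^{-n}$. For $y\in Y$ let $e(y)$ be the unique point common to the partners of all cells containing $y$. Then $e:Y\to U$ is an embedding; put $K=e(Y)$. If $C$ is a cell, then $e(C)$ is the decreasing intersection, over large $n$, of the unions of the partners of the stage $n$ cells inside $C$. Hence $\mu_s(e(C))=m'(C)(s)$, so $e$ carries $m'$ to $m_K$. Finally, $K$ is covered by arbitrarily small partners, none of which is contained in $K$. So $K$ is nowhere dense.
\end{proof}

The Borel measures associated with $m_K$ are the restrictions of the measures $\mu_s$ to $K$. So a closed subset of $K$ is tight for $m_K$ if and only if it is tight for $m$.

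A disjoint family $\U$ of clopen sets is {\em null} if for each $\e>0$ only finitely many of its members have diameter $>\e$. For such a family and any elements $g_U\in G(U)$, $U\in\U$, the finite partial products of $\prod_Ug_U$ and their inverses converge uniformly. So the product belongs to $G$. These products form a subgroup $G(\U)$ isomorphic to $\prod_{U\in\U}G(U)$. When $\PP$ runs over the partitions of $X$, the groups $G(\PP)$ are open and form a neighborhood base at the identity.

The following lemma uses a halving argument of Fathi \cite{Fa}. Our convention is $[f,g]=fgf^{-1}g^{-1}$.

\begin{lemma}\label{comm}
Each non-empty clopen set $U$ contains a non-empty clopen set $U^\circ$ such that every element of $G(U^\circ)$ is a product of four commutators of elements of $G(U)$.
\end{lemma}

\begin{proof}
Take disjoint non-empty clopen sets $O_0,O_1,\ldots\subset U$ converging to a point. For a small $\delta>0$ choose $a_i\in D$, $i\in\w$, with
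$$\delta(\tfrac45)^i<\hat a_i<\tfrac{16}{15}\delta(\tfrac45)^i\quad\mbox{and}\quad\sum_i\hat a_i<\hat m(O_0).$$
Then $\hat a_{i+1}>\frac34\hat a_i$. Pick $0=i_0<i_1<\cdots$ with $\sum_{i\ge i_k}\hat a_i<\hat m(O_k)$, and for $i_k\le i<i_{k+1}$ pick disjoint clopen sets $C_i\subset O_k$ of measures $a_i$. Put $U^\circ=C_0$.

Given $g_0\in G(C_0)$, we define $g_i\in G(C_i)$ recursively. Take a clopen set $A\subset C_i$ with $\frac14\hat a_i<\hat m(A)<\frac38\hat a_i$, and $f\in G(A\cup g_i(A))$ which agrees with $g_i$ on $A$. Then $h=f^{-1}g_i\in G(C_i\setminus A)$. The sets $A\cup g_i(A)$ and $C_i\setminus A$ have measure less than $a_{i+1}$, so they are mapped into $C_{i+1}$ by some $t,u\in G(C_i\cup C_{i+1})$, respectively. Put $g_{i+1}=(uhu^{-1})(tft^{-1})$. Since $G(C_i)$ commutes with $G(C_{i+1})$, we have $g_ig_{i+1}^{-1}=[f,t][h,u]$.

The sets $C_i\cup C_{i+1}$ with $i$ of a fixed parity form a null family. Hence each of the two factors in
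$$g_0=\Big(\prod_{i\ \mathrm{even}}g_ig_{i+1}^{-1}\Big)\Big(\prod_{i\ \mathrm{odd}}g_ig_{i+1}^{-1}\Big)$$
is a product of two commutators in $G(U)$.
\end{proof}

\section{Some properties of finite schemes}\label{s3}

In this section we study the conjugation action of $G$ on $G^k$ for a fixed $k\ge1$. In the language of \cite{Iv} and \cite{KR}, we shall decide when the joint embedding and weak amalgamation properties hold. We identify $G^k$ with the space of homomorphisms $\rho:F\to G$, where $F$ is the free group on $k$ generators, and write $g\cdot\rho$ for the conjugate of $\rho$ by $g$.

A {\em scheme} is a partition $\A$ of $X$ together with an action of $F$ on the finite set $\A$ such that $m(tA)=m(A)$ for all $t\in F$ and $A\in\A$. It determines the non-empty open set
$$[\A]=\{\rho\in G^k:\rho(t)(A)=tA\mbox{ for all $t\in F$ and $A\in\A$}\}.$$
There are countably many schemes. A scheme $\B$ {\em extends} $\A$ if its partition refines $\A$ and the resulting map $\B\to\A$ is equivariant. In this case $[\B]\subset[\A]$.

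\begin{lemma}\label{base}
For each non-empty open set $O\subset G^k$ and each partition $\PP$ of $X$ there is a scheme $\B$ which refines $\PP$ and satisfies $[\B]\subset O$. If $O\subset[\A]$ for a scheme $\A$, then $\B$ can be chosen to extend $\A$.
\end{lemma}

\begin{proof}
Fix $(g_1,\dots,g_k)\in O$. After refining $\PP$, we may assume that $O$ contains each tuple $(h_1,\dots,h_k)$ with $h_i(P)=g_i(P)$ for all $i$ and all $P\in\PP$. Let $\C$ be a common refinement of $\PP,g_1\PP,\dots,g_k\PP$.

By the Effros--Handelman--Shen theorem \cite{EHS}, the ordered group $D$ is a direct limit of groups $\IZ^r$ with the coordinatewise order. Finitely many positive elements and finitely many relations between them lift to one term of this system. So there are non-negative elements $b_1,\dots,b_r\in D$ and vectors $v_C\in\w^r$, $C\in\C$, such that
$$m(C)=\sum_jv_C(j)b_j\quad\mbox{and}\quad\sum_{C\subset P}v_C=\sum_{C\subset g_i(P)}v_C$$
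for all $C\in\C$, $P\in\PP$ and $i\le k$. Deleting coordinates, we may assume that all $b_j$ are positive.

Cut each $C\in\C$ into labeled cells so that, for each $j$, exactly $v_C(j)$ of them have label $j$ and these have measure $b_j$. Let $\B$ be the resulting partition. The sets $P$ and $g_i(P)$ contain equally many cells of each label. So we can let the $i$-th generator of $F$ act on $\B$ by a label-preserving permutation which, for each $P\in\PP$, sends the cells in $P$ to the cells in $g_i(P)$. Then $[\B]\subset O$.

For the last assertion start with $\PP=\A$. Any $\rho\in[\B]\subset[\A]$ shows that the map $\B\to\A$ is equivariant.
\end{proof}

The next lemma is the arithmetic core of the paper. One coupling in its proof has values in $D$, another is positive, and the room left by the second allows us to have both properties at once.

\begin{lemma}\label{coupling}
Let a group $H$ act on finite sets $I$ and $J$. Let $a:I\to D$ and $b:J\to D$ be invariant functions with positive values and the same sum $w>0$. Assume that for each $p\in\Pi$ both $I$ and $J$ contain an orbit whose size is not divisible by $p$. Then there is an invariant function $c:I\times J\to D$ with positive values such that $\sum_jc(i,j)=a(i)$ and $\sum_ic(i,j)=b(j)$.
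\end{lemma}

\begin{proof}
The group $D$ is a module over the ring $R=\IZ[1/p:p\notin\Pi]$. By assumption, the greatest common divisor of the orbit sizes in $I$ is invertible in $R$. So there is an invariant function $\sigma:I\to R$ with sum $1$. Choose $\tau:J\to R$ in the same way. The function
$$c_0(i,j)=\tau(j)a(i)+\sigma(i)b(j)-\sigma(i)\tau(j)w$$
is invariant, takes values in $D$, and has marginals $a$ and $b$. It need not be positive.

Lemma~\ref{arith}(1) gives a positive function $I\times J\to D$ with marginals $a$ and $b$. Average it over the finite group of permutations of $I\times J$ induced by $H$. We obtain an invariant function $c_1:I\times J\to\IQ\otimes D$ with the same marginals and with $\hat c_1(i,j)>0$ for all $i,j$. Here the map $x\mapsto\hat x$ is extended linearly to $\IQ\otimes D$.

Being invariant and having zero marginals is a homogeneous linear system with integer coefficients. Let $z_1,\dots,z_r:I\times J\to\IZ$ be a basis of its space of rational solutions. Since $c_1-c_0$ solves this system in the vector space $\IQ\otimes D$, we have $c_1-c_0=\sum_lz_lx_l$ for some $x_l\in\IQ\otimes D$. Choose $y_l\in D$ with $\hat y_l$ uniformly close to $\hat x_l$, and put $c=c_0+\sum_lz_ly_l$. This function is invariant, is $D$-valued, and has marginals $a$ and $b$. Each $\hat c(i,j)$ is uniformly close to $\hat c_1(i,j)$, which has a positive minimum on $S$. So $c$ is positive if the approximation is good enough.
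\end{proof}

Let $\B$ extend $\A$. For $A\in\A$ the stabilizer $F_A$ of $A$ acts on the set $\B_A=\{B\in\B:B\subset A\}$. We say that $\B$ is {\em coprime over} $\A$ if for all $A\in\A$ and $p\in\Pi$ some $F_A$-orbit in $\B_A$ has size not divisible by $p$.

\begin{lemma}\label{amalg}
If schemes $\B$ and $\C$ are coprime over $\A$, then $g\cdot[\B]$ meets $[\C]$ for some $g\in G(\A)$.
\end{lemma}

\begin{proof}
The group $F$ acts on $\Omega=\bigcup_{A\in\A}\B_A\times\C_A$. Apply Lemma~\ref{coupling} to the $F_A$-sets $\B_A$ and $\C_A$, weighted by $m$, for one cell $A$ in each $F$-orbit in $\A$. The resulting functions extend to a positive $F$-invariant function $c:\Omega\to D$ with $\sum_Cc(B,C)=m(B)$ and $\sum_Bc(B,C)=m(C)$.

Cut each $B\in\B$ into cells $U_{B,C}$ and each $C\in\C$ into cells $V_{B,C}$, where $(B,C)\in\Omega$ and $m(U_{B,C})=m(V_{B,C})=c(B,C)$. Take $g\in G$ with $g(U_{B,C})=V_{B,C}$ for all $(B,C)\in\Omega$. Then $g\in G(\A)$. The formula $tU_{B,C}=U_{tB,tC}$ defines a scheme. Any $\rho$ in the open set determined by this scheme satisfies $\rho\in[\B]$ and $g\cdot\rho\in[\C]$.
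\end{proof}

\begin{lemma}\label{force}
If $\{m(X)\}$ is primitive, then each scheme is coprime over the trivial scheme $\{X\}$. If some finite set $T\subset D$ is primitive, then each scheme $\A$ has an extension $\A'$ all of whose extensions are coprime over $\A$.
\end{lemma}

\begin{proof}
Suppose that $\B$ extends $\A$ and that a prime $p$ divides the sizes of all $F_A$-orbits in $\B_A$. Then the union of any $F_A$-invariant subfamily of $\B_A$ has measure in $pD$. Taking $A=X$ gives the first assertion.

For the second, consider an $F$-orbit in $\A$ whose cells have measure $w$. By Lemma~\ref{arith}(2), $w=w_1+\dots+w_r$ for positive elements $w_i$ which generate a subgroup containing $T$. The set $\{w_1,\dots,w_r\}$ is then primitive. Cut each cell $A$ of the orbit into cells $A^1,\dots,A^r$ of measures $w_1,\dots,w_r$, and put $tA^i=(tA)^i$. Doing this for all orbits defines $\A'$. If $\B$ extends $\A'$, then each $A^i$ is the union of an $F_A$-invariant subfamily of $\B_A$. By the first paragraph, no $p\in\Pi$ divides all orbit sizes in $\B_A$.
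\end{proof}

The last lemma of this section provides the obstruction.

\begin{lemma}\label{obst}
Let $k=1$ and $p\in\Pi$, and let $\A$ be a scheme with $m(A)\in pD$ for all $A\in\A$. Then no conjugacy class of $G$ is dense in $[\A]$.
\end{lemma}

\begin{proof}
The orbits of $F=\IZ$ in $\A$ are cycles. Let $p^e$ be the largest power of $p$ dividing all their lengths.

Cut each cell of $\A$ into $p$ cells of equal measure. Form an extension $\B$ in which a single cycle of length $pn$ lies over each cycle of $\A$ of length $n$. All cycle lengths of $\B$ are divisible by $p^{e+1}$, so each $g\in[\B]$ cyclically permutes the cells of a partition of $X$ into $p^{e+1}$ sets. Consequently every $g$-invariant clopen set has measure in $p^{e+1}D$.

Now fix a cycle of $\A$ whose length $n$ is not divisible by $p^{e+1}$, and let $w$ be the measure of its cells. Each coset of $pD$ has dense image in $\Aff(S)$, so there is $a\in D\setminus pD$ with $0<a<w$. Form an extension $\C$ by replacing this cycle with two cycles of length $n$ whose cells have measures $a$ and $w-a$. Each $g\in[\C]$ has an invariant clopen set of measure $na$. As $D$ is torsion-free and $n/p^e$ is prime to $p$, we have $na\notin p^{e+1}D$. Thus no conjugacy class meets both $[\B]$ and $[\C]$.
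\end{proof}

\section{Some properties of thick sets of automorphisms}\label{s4}

We shall treat the two parts of Theorem~\ref{ac} together. Call a symmetric subset $W$ of a group $H$ {\em thick} if for each family $(h_\alpha)_{\alpha\in2^\w}$ in $H$ there are $\alpha\ne\beta$ with $h_\alpha^{-1}h_\beta\in W$. A thick set contains the identity. Its intersection with a subgroup is thick in that subgroup, and its image under a surjective homomorphism is thick.

The first lemma is essentially due to Kechris and Rosendal.

\begin{lemma}\label{KRlem}
Let $W$ be a thick subset of a Polish group $H$. Then $W^2$ is dense in a neighborhood of the identity. If $H$ has ample generics, then $W^6$ is a neighborhood of the identity.
\end{lemma}

\begin{proof}
We may assume that $H$ is not discrete. If $W$ were meager, then so would be the relation $\{(g,h):g^{-1}h\in W\}$. Mycielski's theorem \cite[19.1]{Ke} would then give a Cantor set of pairwise unrelated elements, contradicting thickness. So $W$ is non-meager, hence somewhere dense, and the first assertion follows.

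For the second we use \cite[Lemma 6.7]{KR}. It says that if $H$ has ample generics, $A\subset H$ is non-meager, and $B\subset H$ is non-meager in every non-empty open set, then there is a family $(h_\alpha)_{\alpha\in2^\w}$ such that for $\alpha\ne\beta$ one of $h_\alpha^{-1}h_\beta$, $h_\beta^{-1}h_\alpha$ conjugates some element of $A$ into $B$. For $A=W$ and $B=H\setminus W^3$ this conclusion contradicts thickness. Hence $W^3$ is comeager in a non-empty open set, and $W^6$ is a neighborhood of the identity by the theorem of Pettis \cite[9.9]{Ke}.
\end{proof}

The next proof follows the diagonal and commutator arguments of \cite{RS}, \cite{Ro} and \cite{M1}.

\begin{lemma}\label{small}
Let $W\subset G$ be thick and let $\U$ be a null family of non-empty clopen sets. Then there are non-empty clopen sets $U^*\subset U$, $U\in\U$, such that $G(\{U^*:U\in\U\})\subset W^{16}$.
\end{lemma}

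\begin{proof}
We first find a family $\U'=\{U':U\in\U\}$ of non-empty clopen sets $U'\subset U$ such that each element of $G(\U')$ agrees on $\bigcup\U'$ with an element of $W\cap G(\U)$.

In each $U\in\U$ take a null family of non-empty clopen sets $U_i$, $i\in\w$, and put $\U_i=\{U_i:U\in\U\}$. The family $\bigcup_i\U_i$ is null. Suppose that no $\U_i$ can serve as $\U'$, and let $h_i\in G(\U_i)$ witness this. Since $W$ is symmetric, $h_i^{-1}$ is also a witness. For $\alpha\in2^\w$ put $h_\alpha=\prod_ih_i^{\alpha(i)}\in G(\U)$. If $\alpha(i)\ne\beta(i)$, then $h_\alpha^{-1}h_\beta$ agrees with $h_i^{\pm1}$ on $\bigcup\U_i$ and so is not in $W$. This contradicts thickness.

Applying the same statement to $\U'$, we get a family $\U''$. Let $a,b\in G(\U'')$. Choose $\tilde a\in W\cap G(\U)$ equal to $a$ on $\bigcup\U'$, and $\tilde b\in W\cap G(\U')$ equal to $b$ on $\bigcup\U''$. Then $[a,b]=[a,\tilde b]=[\tilde a,\tilde b]\in W^4$. By Lemma~\ref{comm}, applied in each coordinate, the sets $U^*=(U'')^\circ$ are as required.
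\end{proof}

We now treat homeomorphisms which move only a set of small measure. This set may be dense in $X$, so it cannot simply be conjugated into a small clopen set. The pigeonhole step at the end of the proof is modeled on \cite{M2}.

\begin{lemma}\label{stab}
For each thick set $W\subset G$ there are a partition $\PP$ of $X$ and $\delta>0$ with the following property. If $f\in G(\PP)$ is the identity on a tight nowhere dense set $L$ with $\|X\setminus L\|<\delta$, then $f\in W^{76}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{KRlem}, $W^2$ is dense in $G(\PP)$ for some partition $\PP$. Let $P^*$, $P\in\PP$, be the sets given by Lemma~\ref{small}, and take $\delta>0$ with $\delta<\hat m(P^*)$ for all $P\in\PP$. Then:
\begin{itemize}
\item[$(*)$] if $T$ is clopen and $\|T\|<\delta$, then $G(\PP)\cap G(T)\subset W^{20}$.
\end{itemize}
Indeed, the elements of $G(\PP)$ which map $T\cap P$ into $P^*$ for each $P\in\PP$ form a non-empty open set. So one of them lies in $W^2$, and it conjugates $G(\PP)\cap G(T)$ into $W^{16}$.

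Let $f$ and $L$ be as in the statement. Since $L$ is closed and nowhere dense, there are finite disjoint families $\N_l$, $l\in\w$, of non-empty clopen sets, with unions $N_l$, such that
\begin{itemize}
\item $\N_0=\PP$, the family $\N_{l+1}$ refines $\N_l$, and the meshes tend to zero;
\item $\bigcap_lN_l=L$;
\item $P\setminus N_{l+1}\ne\emptyset$ for each $P\in\N_l$.
\end{itemize}
The sets $P\setminus N_{l+1}$ ($l\in\w$, $P\in\N_l$) form a null family. Lemma~\ref{small} gives a family $\V$ of non-empty clopen sets $V_P\subset P\setminus N_{l+1}$ with $G(\V)\subset W^{16}$.

Put $l_0=0$ and $f_0=f$. We shall construct numbers $l_0<k_1<l_1<k_2<\cdots$, elements $f_i,g_i\in G(\N_{l_i})$ and clopen sets $T_i\subset N_{l_i}\setminus L$ such that
\begin{itemize}
\item[$(1_i)$] $f_i$ is the identity on $L$, and $g_i\in G(T_i)$;
\item[$(2_i)$] $f_i=g_if_{i+1}$ if $i$ is even, and $f_i=f_{i+1}g_i$ if $i$ is odd;
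\item[$(3_i)$] $T_i\cap N_{k_{i+2}}=\emptyset$;
\item[$(4_i)$] if $i\ge1$, then $2^i\|N_{l_i}\setminus L\|<\hat m(V_P)$ for all $P\in\N_{k_i}$.
\end{itemize}
Suppose that $l_i$, $f_i$ and the sets $T_j$, $j<i$, are defined. By compactness, choose $k_{i+1}>l_i$ so that $N_{k_{i+1}}$ misses these sets $T_j$. Since $L$ is tight, there is $l_{i+1}>k_{i+1}$ satisfying $(4_{i+1})$. For each $P\in\N_{l_{i+1}}$ extend the restriction of $f_i$ to $P\cap f_i^{-1}(P)$ to an element of $G(P)$, and let $f_{i+1}$ be the product of these extensions. Then $f_{i+1}=f_i$ on a neighborhood of $L$. So the element $g_i\in G(\N_{l_i})$ defined by $(2_i)$ is the identity on a neighborhood of $L$, and we can choose $T_i$ as in $(1_i)$. This completes the construction.

By $(3_i)$, the sets $T_i$ with indices of the same parity are disjoint. We have $f=g_0g_2\cdots g_{2n-2}f_{2n}g_{2n-1}\cdots g_3g_1$ for all $n\ge1$, and $f_{2n}$ tends to the identity. Hence
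$$f=\Big(\prod_{i\ \mathrm{even}}g_i\Big)\Big(\prod_{i\ \mathrm{odd}}g_i\Big).$$
It remains to show that each factor lies in $W^{38}$. Fix a parity and let $I$ be the set of positive integers of that parity.

For $i\in I$ and $P\in\N_{k_i}$, the sets $V_P$ and $T_i\cap P$ are disjoint subsets of $P\setminus N_{k_{i+2}}$. So the sets $V_P\cup(T_i\cap P)$, for all such $i$ and $P$, form a null family. By $(4_i)$, the set $V_P$ contains disjoint clopen sets $V_{P,\sigma}$, $\sigma\in\{0,1\}^i$, each of measure $m(T_i\cap P)$. Let $h_{i,\sigma}\in G$ exchange $T_i\cap P$ with $V_{P,\sigma}$ for each $P\in\N_{k_i}$, and fix all other points. For $\alpha\in2^\w$ put $h_\alpha=\prod_{i\in I}h_{i,\alpha|i}\in G$.

By thickness, $w=h_\alpha^{-1}h_\beta\in W$ for some $\alpha\ne\beta$. Choose $n$ with $\alpha|n\ne\beta|n$. For $i\in I$ with $i\ge n$ and $P\in\N_{k_i}$ we have $w(T_i\cap P)=V_{P,\beta|i}\subset V_P$. Moreover, $g_i$ preserves each set $T_i\cap P$. Therefore $w$ conjugates $\prod_{i\in I,\,i\ge n}g_i$ into $G(\V)$, so this product lies in $W^{18}$. The finitely many other elements $g_i$ of the same parity belong to $G(\PP)\cap G(T)$ for one clopen set $T\subset X\setminus L$. By $(*)$ their product lies in $W^{20}$.
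\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{local}}\label{s5}

We start with Theorem~\ref{local}. If no finite subset of $D$ is primitive, then for $k=1$ each scheme satisfies the hypothesis of Lemma~\ref{obst} for some $p\in\Pi$. By Lemmas~\ref{obst} and \ref{base}, every conjugacy class is nowhere dense.

Now let $D$ contain a finite primitive set, and fix $k\ge1$. For each scheme $\A$ fix an extension $\A'$ as in Lemma~\ref{force}. Consider the points $\rho\in G^k$ with the following two properties:
\begin{itemize}
\item[(a)] for each partition $\PP$ there is a scheme $\A$ refining $\PP$ with $\rho\in[\A']$;
\item[(b)] whenever $\rho\in[\A']$ and $\C$ extends $\A'$, we have $\rho\in G(\A)\cdot[\C]$.
\end{itemize}
For a fixed $\PP$, condition (a) defines a dense open set by Lemma~\ref{base}. The open set $G(\A)\cdot[\C]$ in (b) is dense in $[\A']$ by Lemmas~\ref{base} and \ref{amalg}. So the points satisfying (a) and (b) form a comeager set. For such $\rho$ and any partition $\PP$, the set $G(\PP)\cdot\rho$ is dense in the set $[\A']$ given by (a). By \cite[Proposition 3.2]{KR}, the orbit of a point under a continuous action of a closed subgroup of $S_\infty$ on a Polish space is non-meager if its orbit under each open subgroup is somewhere dense. This applies to $G$, which is a closed group of permutations of $\Clop(X)$. Hence the non-meager orbits in $G^k$ have comeager union.

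To count the non-meager conjugacy classes, let $k=1$. Each such class has the Baire property and so is comeager in a non-empty open set. In particular, there are only countably many of them. For a scheme $\B$ let $n(\B)$ be the largest integer which divides all cycle lengths of $\B$ and has all its prime divisors in $\Pi$. For $n\in\Sigma$ fix a scheme $\Z_n$ consisting of one cycle of length $n$. An extension $\B$ of $\Z_n$ is coprime over $\Z_n$ if and only if $n(\B)=n$.

Some conjugacy class is non-meager in $[\Z_n']$. By Lemmas~\ref{base} and \ref{amalg}, any two non-empty open subsets of $[\Z'_n]$ have conjugates that meet, so this class is unique. Denote it by $\Gamma_n$.

If $\Gamma_n=\Gamma_l$, then a conjugate of $[\Z'_n]$ meets $[\Z'_l]$. Lemma~\ref{base} gives a scheme $\B$ extending both $\Z_l'$ and a conjugate of $\Z'_n$, and then $n=n(\B)=l$.

Finally, let $\Gamma$ be any non-meager class. It is comeager in $[\B]$ for some scheme $\B$. Put $n=n(\B)$ and number the cells along each cycle modulo $n$. Joining the cells with the same number shows that $n\in\Sigma$ and that, after conjugation, $\B$ extends $\Z_n$. Both $\B$ and $\Z_n'$ are coprime over $\Z_n$, so a conjugate of $[\B]$ meets $[\Z'_n]$ by Lemma~\ref{amalg}. Thus $\Gamma$ is non-meager in $[\Z_n']$, that is, $\Gamma=\Gamma_n$. This proves Theorem~\ref{local}.

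\smallskip
In Theorem~\ref{main} the implications $(3)\Rightarrow(2)\Rightarrow(1)$ are trivial. The implication $(1)\Rightarrow(4)$ is Lemma~\ref{obst} applied to the scheme $\{X\}$.

Assume (4), so that $\{m(X)\}$ is primitive, and fix $k\ge1$. By Theorem~\ref{local} there is a non-meager orbit in $G^k$. It is comeager in a non-empty open set $O$, and hence in $G\cdot O$. By Lemmas~\ref{base}, \ref{amalg} and \ref{force}, any two non-empty open subsets of $G^k$ have conjugates that meet. So $G\cdot O$ is dense and the orbit is comeager. This proves (3).

\section{Proof of Theorem~\ref{ac}}\label{s6}

It is enough to show that $W^{82}$ is a neighborhood of the identity for each thick set $W\subset G$. Indeed, a subgroup of index $<\mathfrak c$ is thick, and so it will be open. Next, let $\pi$ be a homomorphism from $G$ to a separable topological group $H$, and let $V$ be a symmetric open neighborhood of the identity in $H$. Countably many left translates of $V$ cover $H$, so $\pi^{-1}(V^2)$ is thick. Then $\pi^{-1}(V^{164})$ is a neighborhood of the identity, which gives the continuity of $\pi$.

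Fix a thick set $W$, and let $\PP$ and $\delta$ be given by Lemma~\ref{stab}. Take a rational $\theta\in(0,1)$ with $(1-\theta)\|X\|<\delta/2$. For each $P\in\PP$ let $K_P\subset P$ be given by Lemma~\ref{emb}, and put $K=\bigcup_{P\in\PP}K_P$. Then $\|X\setminus K\|<\delta/2$.

The value group $E$ is divisible, so each group $\HH_{m_{K_P}}(K_P)$ has ample generics by Theorem~\ref{main}. Hence so does their finite product $H_K$, which we regard as a group of homeomorphisms of $K$. Let $G_K=\{g\in G(\PP):g(K)=K\}$. By Lemma~\ref{ext}, the restriction homomorphism $G_K\to H_K$ is surjective, so the image of $W\cap G_K$ is thick in $H_K$. By Lemma~\ref{KRlem}, there is a partition $\A$ of $K$ refining $\{K_P:P\in\PP\}$ such that
\begin{itemize}
\item[$(**)$] each $\gamma\in H_K$ preserving all cells of $\A$ extends to an element of $W^6\cap G(\PP)$.
\end{itemize}

The cells $A\in\A$ are tight. Choose clopen sets $O_A\supset A$ in $X$ with $\sum_{A\in\A}\|O_A\setminus A\|<\delta/4$. We claim that $W^{82}$ contains the open subgroup of all $f\in G(\PP)$ such that $f(O_A)=O_A$ for each $A\in\A$.

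Fix such an $f$. It maps $A\setminus f^{-1}(A)$ into $O_A\setminus A$, so $\sum_{A\in\A}\|A\setminus f^{-1}(A)\|<\delta/4$. Let $Q$ be a countable dense subset of $K$. By Lemma~\ref{arith}(3), the set $Q\cup f^{-1}(Q)$ can be covered by clopen sets $U_j$, $j\in\w$, with $\sum_j\|U_j\|<\delta/4$. Put
$$L_A=\big(A\cap f^{-1}(A)\big)\setminus\bigcup_{j\in\w}U_j\quad\mbox{and}\quad L=\bigcup_{A\in\A}L_A.$$
The set $L$ is tight and nowhere dense in $X$, and $\|X\setminus L\|<\delta$.

The sets $L_A$ and $f(L_A)$ are tight subsets of $A$. They miss $Q$, so they are nowhere dense in $A$. Apply Lemma~\ref{ext} to the measure $m_{K_P}$, where $A\subset K_P$, to extend $f|L_A$ to a measure-preserving homeomorphism of $A$. Together these extensions form an element $\gamma\in H_K$ which preserves all cells of $\A$. By $(**)$ there is $w\in W^6\cap G(\PP)$ with $w|L=\gamma|L=f|L$. Then $w^{-1}f\in G(\PP)$ is the identity on $L$, and Lemma~\ref{stab} gives $w^{-1}f\in W^{76}$. Therefore $f\in W^{82}$.

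\end{document}
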